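# Hyperbolic components via the implicit function theorem.

Claude

*Autonomous unpublished manuscript*

**Abstract.** Milnor showed that each hyperbolic component in the connectedness locus of a space of polynomial maps is diffeomorphic to a cell made up of Blaschke products, that it contains just one post-critically finite map, and that components with the same reduced mapping schema are canonically biholomorphic. We give a proof which uses no quasiconformal mappings and no information about the geometry of Julia sets. The conjugacy equation between a polynomial and its model is solved on a fixed union of disks by the implicit function theorem. This single step yields both the diffeomorphism and the biholomorphism.

## §1. Introduction.

We begin with the terminology of [M1]. A *(reduced mapping) schema* $S$ consists of a finite set $|S|$ of vertices, a map $F:|S|\to|S|$, and integer weights $w(v)\ge1$. Put $d(v)=w(v)+1$ and $w(S)=\sum w(v)$. Let $\mathcal P^S$ be the space of self-maps of $|S|\times\mathbf C$ which send each $v\times\mathbf C$ to $F(v)\times\mathbf C$ by a monic polynomial of degree $d(v)$ with no term of degree $d(v)-1$. Its complex dimension is $w(S)$, which is also the number of critical points of each of its members. A schema with one vertex gives the ordinary monic centered polynomials.

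Write $K(f)$ for the union of the bounded orbits of $f$. Call $f$ *hyperbolic* if every critical orbit tends to a (finite) attracting cycle. Such maps form an open set, whose connected components are the *hyperbolic components*. We take the following facts from the Fatou–Julia theory [M3]. The components of the interior of $K(f)$, here called *Fatou components*, are conformal disks, and $f$ maps each of them properly onto another. Every component of an attracting basin is one of these, and every attracting cycle has a critical point in its immediate basin.

If $f$ is hyperbolic, it follows that there is a first return map on the union of the *critical components*, those which contain critical points. These components, weighted by the number of critical points in each, are the vertices of a schema $\bar S(f)$.

The map $f_0(v,z)=(F(v),z^{d(v)})$ has schema $S$. Its hyperbolic component is denoted by $H_0^S$. Let $G(S)$ be the group of bijections of $|S|\times\mathbf C$ which are linear on each copy of $\mathbf C$ and commute with $f_0$. It acts on $\mathcal P^S$ by conjugation, preserving $H_0^S$. Let $\bar G(S)$ be the quotient which acts effectively.

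The main theorem of [M1] has three parts, which will be proved here as 4.1, 4.2 and 5.1.

> *Every hyperbolic component with schema $S$, in any space $\mathcal P^{S_0}$, is diffeomorphic to a space $B(S)$ of Blaschke products, canonically up to an action of $\bar G(S)$. It is a topological cell with exactly one post-critically finite point. The resulting diffeomorphism between any two components with schema $S$ is biholomorphic.*

**Remarks.** The quadratic case is due to Douady and Hubbard [DH], and related results for rational maps to McMullen [McM] and Rees [R]. The proof in [M1] has three analytic stages. It marks points on the boundaries of Fatou components, and follows them using the continuous motion of the Julia set. It then performs surgery, using the Ahlfors–Bers theorem with parameters. Finally it proves holomorphy by a separate construction with Kœnigs coordinates, away from all critical orbit relations. The revised version [M2], and later variants such as [GWW], also rest on surgery.

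All three stages are replaced here by the study of one equation,
$$f^k\circ\phi=\phi\circ b,$$
in which $b$ is given, while the polynomial $f$ and the conjugacy $\phi$ are unknown. Its linearization has Fredholm index zero, because there are as many parameters as critical points, and Cauchy's formula shows that it has no kernel. Hence $f$ depends holomorphically on $b$. Letting $b$ be a Blaschke product gives the diffeomorphism. Letting $b$ be the return map of another polynomial gives the biholomorphism.

Several ingredients are borrowed. The model space, the use of symmetric products, the plan of showing that marked maps cover the model space, and the extension of a conjugacy over successive preimages all come from [M1]. The barycenter in 2.1 is a discrete form of that of Douady and Earle [DE]. The iteration in §3 is an elementary case of the infinitesimal pullback argument of Avila, Lyubich and de Melo [ALM]. It is related to the infinitesimal rigidity and transversality theorems of Thurston, Epstein [E], and Levin, Shen and van Strien [LSS]. No result of these papers is assumed.

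Section 2 sets up the model space, and §3 treats the linearized equation. The theorem is proved in §§4 and 5. The real and critically marked variants discussed in [M1] are not considered.

## §2. Models and Markings.

Let $D$ be the open unit disk. Its automorphisms which fix $1$ are the maps
$$\mu_a(z)=\frac{1-\bar a}{1-a}\cdot\frac{z-a}{1-\bar az},\qquad a\in D.$$
The proper holomorphic self-maps of $D$ of degree $d$ which fix $1$ are the products $\beta=\mu_{a_1}\cdots\mu_{a_d}$. They form a real analytic manifold $A_d$, with the coefficients of $\prod(z-a_j)$ as coordinates. These coefficients, and also the sum of the critical points in $D$, can be computed from $\beta$ by contour integration. In particular, a tangent vector to $A_d$ is determined by the variation $\dot\beta$ of the function $\beta$. On the unit circle,
$$z\beta'/\beta=\sum(1-|a_j|^2)/|z-a_j|^2$$
is positive. It exceeds $1$ if $\beta(0)=0$ and $d\ge2$.

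**Definition.** The *model space* $B(S)$ consists of the self-maps $\beta(v,z)=(F(v),\beta_v(z))$ of $|S|\times D$ such that $\beta_v\in A_{d(v)}$ and

- $\beta_v(0)=0$ when $v$ is periodic under $F$;
- the critical points of $\beta_v$ have sum zero when $v$ is not periodic.

By the Schwarz lemma, every orbit of such a map tends to an attracting cycle formed by centers of disks.

**Lemma 2.1.** *Given $c_1,\dots,c_n\in D$, there is a unique point $a$, their barycenter, with $\sum\mu_a(c_j)=0$. It depends continuously on the $c_j$.*

**Proof.** In the Poincaré metric, the function $a\mapsto\sum\log\cosh\frac12{\rm dist}(a,c_j)$ is proper and strictly convex along geodesics. Thus it has just one critical point, a minimum, which varies continuously. Its gradient at $0$ is a negative multiple of $\sum c_j$. By invariance, $a$ is critical exactly when $\sum\mu_a(c_j)=0$. $\square$

The infinitesimal automorphisms of $D$ are the vector fields $\xi=\alpha+i\theta z-\bar\alpha z^2$ with $\theta$ real. If $\sum c_j=0$, then
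$$\sum\xi(c_j)=n\alpha-\bar\alpha\sum c_j^2,\quad\text{which vanishes only for }\alpha=0. \tag{1}$$

**Lemma 2.2.** *$B(S)$ is a real analytic manifold homeomorphic to $\mathbf R^{2w(S)}$.*

**Proof.** It is a product with one factor for each vertex. Unordered $n$-tuples in $\mathbf C$ correspond to monic polynomials, so they form a copy of $\mathbf C^n$. The rule $\{a_j\}\mapsto\{a_j/(1+\max|a_i|)\}$ maps this space homeomorphically onto the space of unordered $n$-tuples in $D$. This settles the periodic factors.

The same rule preserves the condition $\sum a_j=0$, so the maps in $A_d$ whose zeros have sum zero form a cell of dimension $2d-2$. The maps whose critical points have sum zero form a homeomorphic set, since by 2.1 each of the two sets meets each family $\{\beta\circ\mu_a^{-1}\}_{a\in D}$ in a single point, which depends continuously on $\beta$. The second set is a submanifold, since by (1) the sum of the critical points has real rank two along this family at each point of the set. $\square$

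**Lemma 2.3.** *The only post-critically finite element of $B(S)$ is $\beta_0(v,z)=(F(v),z^{d(v)})$.*

**Proof.** Let $\beta$ be post-critically finite. Suppose that some post-critical point $(v,z)$ with $v$ periodic has $z\ne0$, and choose one with $\rho=|z|$ minimal. By the Schwarz lemma $|\beta_v(z)|<\rho$, so $\beta_v(z)=0$. The map $\beta_v$ has no critical value with $0<|y|<\rho$, so each component of $\{|\beta_v|<\rho\}$ contains only one zero. But the closed disk of radius $\rho$ lies in a single component and contains the zeros $0$ and $z$, a contradiction.

Thus, for periodic $v$, the only critical value of $\beta_v$ is $0$. Hence $\beta_v$ is a power of a single $\mu_a$, and the normalization forces $a=0$. Now work backwards from the cycles. If $\beta=\beta_0$ over the forward orbit of $F(v)$, then the center is the only point of $F(v)\times D$ with finite orbit. Again $\beta_v$ has only the critical value $0$, and the same conclusion follows. $\square$

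**Definition.** A *marking* of a hyperbolic map $f\in\mathcal P^{S_0}$ is a conformal isomorphism $\phi$ from $|S|\times D$ onto the union of the critical components which conjugates some $\beta\in B(S)$, the *model*, to the first return map. Let $k(v)$ be the return time of $\phi(v\times D)$, and let $f^k$ stand for the $k(v)$-th iterate on the $v$-th piece. Then
$$f^k\circ\phi=\phi\circ\beta. \tag{2}$$
Note that $f$ is post-critically finite if and only if $\beta$ is.

**Lemma 2.4.** *If $\bar S(f)\cong S$, then $f$ has exactly $|G(S)|$ markings.*

**Proof.** Choose an isomorphism of schemata, and identify each critical component with $D$, so that the return maps become Blaschke products. A marking is then determined by the images of $0$ and $1$ in each closed disk. The image of $0$ must be the attracting periodic point if $v$ is periodic, and the barycenter of the critical points otherwise. The images of $1$ are subject only to the condition that the one for $v$ maps to the one for $F(v)$.

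A cycle of total degree $\delta$ allows $\delta-1$ choices. Indeed, if its return map $g$ fixes $0$, then $g(z)/z$ is a Blaschke product of degree $\delta-1$, which takes the value $1$ just that often on the circle. Each non-periodic vertex then allows $d(v)$ choices. So the number of markings is positive and depends only on $S$. The markings of $f_0$ fix the centers and have model $\beta_0$, so they are precisely the restrictions of the elements of $G(S)$. $\square$

**Lemma 2.5.** *Suppose that (2) holds for some $f\in\mathcal P^{S_0}$, some $\beta\in B(S)$, some integers $k(v)\ge1$, and some holomorphic $\phi$ which is injective on each disk $v\times D$. Suppose also that $\phi$ sends the list of critical points of $\beta$, with multiplicities, to that of $f$. Then $f$ is hyperbolic, and $\phi$ is a marking with return times $k$.*

**Proof.** By (2), the image of $\phi$ lies in attracting basins, so $f$ is hyperbolic. Let $W_v$ be the Fatou component containing $\phi(v\times D)$. For each $n$, some iterate $g_n$ of $f$ maps $\phi(v\times D)$ properly onto $\phi(F^n(v)\times D)$. Therefore $\phi(v\times D)$ is a whole component of the preimage of the latter set. Any path in $W_v$ lies in this preimage for large $n$, since $g_n$ takes it close to the attracting point $\phi(F^n(v),0)$. Thus $W_v=\phi(v\times D)$.

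By (2), the iterate $f^{k(v)}$ has exactly $w(v)$ critical points in $W_v$. But $f$ itself has at least $\sum_{W_u=W_v}w(u)$ critical points there. Hence the $W_v$ are distinct, and the components $f^j(W_v)$ with $0<j<k(v)$ are not critical. $\square$

## §3. The Linearized Equation.

A *trap* for $\beta\in B(S)$ is a union $U$ of disks $v\times\{|z|<r_v\}$, with $r_v<1$, which contains all critical points and satisfies $\beta(\bar U)\subset U$. There are traps containing any given compact set. To build one, choose the non-periodic radii in succession, treating $v$ before $F(v)$, and then give all periodic vertices a common radius close to $1$. A trap remains a trap if $\beta$ or the radii are changed slightly.

Let $f$ have a marking $\phi$ with model $\beta$, and let $U$ be a trap for $\beta$. If $\dot f$ is a tangent vector to $\mathcal P^{S_0}$ at $f$, write $\dot f^{[k]}$ for the resulting variation of $f^k$. We will prove the following two statements.

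**Lemma 3.1.** *If $\dot f^{[k]}=\xi\circ f^k-(f^k)'\xi$ for some holomorphic function $\xi$ on $\phi(U)$, then $\xi=0$ and $\dot f=0$.*

**Lemma 3.2.** *If $\dot\beta$ is tangent to $B(S)$, and $\dot\beta=\xi\circ\beta-\beta'\xi$ for some holomorphic function $\xi$ on $U$, then $\dot\beta=0$.*

Both proofs use the same iteration. Let $g$ be either $f$ or $\beta$, the latter acting on $|S|\times\bar D$, and put
$$Tu=(u\circ g-\dot g)/g'.$$
Suppose that $\xi$ is holomorphic and $T\xi=\xi$ on an open set $\Omega$ with $g(\Omega)\subset\Omega$. Suppose that $N\Subset\Omega$ is open and forward invariant, contains all critical points, and absorbs every orbit in $\Omega$. Take a smooth function $u_0$, compactly supported in $\Omega$ and equal to $\xi$ on $N$, and let $u_n=T^nu_0$.

By induction, $u_n=\xi$ on $N$. Since $g'$ has no zeros outside $N$, each $u_n$ is smooth everywhere, and
$$|\bar\partial u_n|=|\bar\partial u_0|\circ g^n.$$
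Every orbit either misses $\Omega$ or ends up in $N$. Therefore
$$\bar\partial u_n\to0\quad\text{pointwise and boundedly.} \tag{3}$$

**Proof of 3.1.** By the chain rule, $T^m$ is the operator formed in the same way from $f^m$ and its variation. So the hypothesis says that $T^k\xi=\xi$ on $V=\phi(U)$.

There are finitely many non-critical components $W$ in the forward orbits of the critical ones. If $W$ first reaches a critical component after $m$ steps, then $f^m$ is injective on $W$, and we define $\xi=T^m\xi$ on $W\cap f^{-m}(V)$. These sets, together with $V$, form a forward invariant set $\Omega$ on which $T\xi=\xi$. Construct $N$ in the same way from a slightly smaller trap.

Each $\bar\partial u_n$ is supported in the compact set $K(f)$. Each $u_n$ tends to zero at infinity, by induction, since $\deg\dot f<\deg f'$ on each copy of $\mathbf C$. Hence, on each copy, the Cauchy–Pompeiu formula gives
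$$u_n(z)=\frac1\pi\iint_{K(f)}\frac{\bar\partial u_n(\zeta)}{z-\zeta}\,dA(\zeta).$$
This tends to zero by (3) and dominated convergence. Thus $\xi=0$ on $N$, and so $\dot f=0$ on $N$. Since $N$ meets every disk of $V$ and every copy of $\mathbf C$, the lemma follows. $\square$

**Proof of 3.2.** Take $\Omega=U$, and let $N$ be a slightly smaller trap. On the unit circles, $\dot\beta/\beta$ is imaginary and $z\beta'/\beta$ is real. The formula
$$\frac{Tu}{z}=\frac{(u\circ\beta)/\beta-\dot\beta/\beta}{z\beta'/\beta}$$
therefore shows inductively that $u_n/z$ is imaginary there. In other words, the Fourier coefficients of $u_n$ on each circle satisfy $a_m=-\bar a_{2-m}$.

Let $\xi_m$ be the Taylor coefficients of $\xi$ at the center of the corresponding disk, with $\xi_m=0$ for $m<0$. By Stokes' theorem and (3),
$$a_m=\xi_m+\frac1\pi\iint_{D\smallsetminus N}\frac{\bar\partial u_n}{z^{m+1}}\,dA\;\longrightarrow\;\xi_m\qquad(n\to\infty).$$
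Hence $\xi_m=-\bar\xi_{2-m}$ for all $m$. This means that $\xi=\alpha_v+i\theta_vz-\bar\alpha_vz^2$ on the $v$-th disk. Thus $\dot\beta$ is the velocity of the conjugates of $\beta$ under a flow of automorphisms, and the critical points $c_j$ move with velocities $\xi(c_j)$.

It remains to use the normalizations. For non-periodic $v$, we get $\alpha_v=0$ from (1). For periodic $v$, the condition $\dot\beta_v(0)=0$ gives $\alpha_{F(v)}=\beta_v'(0)\alpha_v$ with $|\beta_v'(0)|<1$, so again $\alpha_v=0$. Finally, $\dot\beta_v(1)=0$ gives $\theta_{F(v)}=\beta_v'(1)\theta_v$. The factor $\beta_v'(1)$ is always positive, and exceeds $1$ on cycles, so every $\theta_v$ vanishes. $\square$

## §4. The Diffeomorphism onto $B(S)$.

We give markings the topology of locally uniform convergence. This section proves the following.

**Theorem 4.1.** *All maps in a hyperbolic component $H\subset\mathcal P^{S_0}$ have the same schema $S$, up to isomorphism. There are exactly $|G(S)|$ ways of choosing a marking $\phi_f$ which depends continuously on $f\in H$. For each of them, the map $\Phi:H\to B(S)$ which assigns to $f$ its model is a real analytic diffeomorphism. These diffeomorphisms form one orbit under an effective action of $\bar G(S)$ on $B(S)$, which is independent of $H$.*

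**Corollary 4.2.** *$H$ is a topological cell, and exactly one of its points is post-critically finite.*

Fix a hyperbolic map $f_1$ with marking $\phi_1$, model $\beta_1$ and return times $k$, and put $w=w(S)=w(S_0)$. Let $U$ be a trap for $\beta_1$. Let $X$ be the Banach space of continuous functions on $\bar U$ which are holomorphic on $U$. An element of $X$ close to $\beta_1$ or to $\phi_1$ will be read as a map into the same disks or copies of $\mathbf C$.

**Lemma 4.3.** *For every $b\in X$ near $\beta_1$, the equation*
$$f^k\circ\phi=\phi\circ b$$
*has a unique solution $(f,\phi)\in\mathcal P^{S_0}\times X$ near $(f_1,\phi_1)$, and this solution is holomorphic in $b$. If we write $f=\Sigma(b)$, then $\Sigma$ restricts to a real analytic diffeomorphism from a neighborhood of $\beta_1$ in $B(S)$ onto a neighborhood of $f_1$.*

**Proof.** Since $b(\bar U)$ stays in a compact subset of $U$, Cauchy's formula shows that $f^k\circ\phi-\phi\circ b\in X$ is holomorphic in $(f,\phi,b)$. Its partial derivative with respect to $(f,\phi)$ at the base point is
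$$L(\dot f,\dot\phi)=\dot f^{[k]}\circ\phi_1+\big((f_1^k)'\circ\phi_1\big)\,\dot\phi-\dot\phi\circ\beta_1.$$
The function $(f_1^k)'\circ\phi_1$ has $w$ zeros in $U$ and none on the boundary. So the middle term, as an operator on pairs $(\dot f,\dot\phi)$, has kernel and cokernel both of dimension $w$. The first term has finite rank, and the last is compact by Montel's theorem. Hence $L$ is Fredholm of index zero. It is injective by 3.1, applied to $\xi=\dot\phi\circ\phi_1^{-1}$. Therefore it is invertible, and the implicit function theorem applies.

Suppose that $\dot\beta$ is tangent to $B(S)$ and $d\Sigma(\dot\beta)=0$. Differentiating the equation gives $L(0,\dot\phi)=(\phi_1'\circ\beta_1)\dot\beta$. With $\xi=-\dot\phi/\phi_1'$, this reads $\dot\beta=\xi\circ\beta_1-\beta_1'\xi$. So $\dot\beta=0$ by 3.2. Since $B(S)$ and $\mathcal P^{S_0}$ both have real dimension $2w$, the last assertion follows. $\square$

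From now on, choose $U$ large enough to contain $\beta_1^{-1}(\bar U_0)$ for some trap $U_0$.

**Lemma 4.4.** *If $b=\beta\in B(S)$ is close enough to $\beta_1$, then $f=\Sigma(\beta)$ is hyperbolic, and the solution $\phi$ extends to a marking of $f$ with model $\beta$ and return times $k$.*

**Proof.** The set $U_0$ is also a trap for $\beta$, so it contains all critical values of all iterates. Hence $U_n=\beta^{-n}(U_0)$ meets each $v\times D$ in a smooth Jordan disk $U_{n,v}$. These disks increase strictly and exhaust $v\times D$. The following conditions hold at the base point, and persist nearby.

- The set $\bar U_1$ lies in $U$, and $\phi$ is univalent near $\bar U_1$.
- The map $f\circ\phi$ has $w(v)$ critical points in $U_{0,v}$.
- The sets $f^j(\phi(\bar U_{0,v}))$ with $0<j<k(v)$ are disjoint from $\phi(\bar U_1)$.

By (2) and the first two conditions, $\phi$ sends the list of critical points of $\beta$ to that of $f$. The third condition then shows that $\phi(U_1\smallsetminus U_0)$ contains no post-critical point of $f$.

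Suppose inductively that $\phi$ is defined on $U_n$, where $n\ge1$, satisfies (2) there, and is injective on each disk. Every orbit starting in $U_n\smallsetminus U_0$ passes through $U_1\smallsetminus U_0$, so $\phi(U_n\smallsetminus U_0)$ contains no post-critical point either. Thus $\phi\circ\beta$ maps the annulus $U_{n+1,v}\smallsetminus U_{1,v}$ into the region over which $f^{k(v)}$ is a covering. Along the inner boundary, $\phi$ is a lift of this map. The lift continues over the whole annulus, and extends $\phi$ holomorphically to $U_{n+1,v}$.

Now $f^k\circ\phi=\phi\circ\beta$ is a proper map of degree $d(v)$ from $U_{n+1,v}$ onto $\phi(U_{n,F(v)})$. Hence it factors into two proper maps, $\phi$ and a restriction of $f^k$. The second has degree at least $d(v)$, since it already has this degree on $\phi(U_{1,v})$. So the first has degree one. This completes the induction, and 2.5 finishes the proof. $\square$

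**Lemma 4.5.** *Let $f_n\in\mathcal P^{S_0}$ have markings $\phi_n$, all with the same return times $k$, and suppose that their models $\beta_n$ converge to $\beta\in B(S)$. Then a subsequence of the $(f_n,\phi_n)$ converges to a hyperbolic map with a marking, having model $\beta$ and return times $k$.*

**Proof.** First recall the classical bound. Let $R$ be the maximum of $|z|$ on $K(f_n)$, and let $g$ be one of the polynomials making up $f_n$, of degree $d$. Its critical values have modulus at most $R$. So $g^{-1}(R\zeta^d)$ has a univalent branch $R^{1/d}(\zeta+O(1/\zeta))$ on $|\zeta|>1$. By Koebe's theorem, this branch takes every value of modulus greater than $2R^{1/d}$, and such values therefore lie outside $K(f_n)$. It follows that $R\le2R^{1/d}$ for some $d\ge2$, so $R\le4$.

Thus the maps $\phi_n$ are bounded. So are the critical points and values of the $f_n$, and hence their coefficients. Pass to a subsequence with $f_n\to f$ and $\phi_n\to\phi$. Equation (2) and the correspondence between the lists of critical points survive in the limit. By Hurwitz's theorem and 2.5, we need only show that $\phi$ is not constant on any disk.

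If $\phi$ is constant on $v\times D$, then by (2) it is constant on $F(v)\times D$. So we may suppose that it has a constant value $p$ on a periodic disk $v\times D$. Let $m$ be the sum of the return times around this cycle. Then $f^m(p)=p$, and $p$ is a critical point of $f$. Hence a small disk $\Delta$ about $p$ is mapped into a compact subset of itself by $f^m$, and also by $f_n^m$ for large $n$. Thus $\Delta$ lies in a Fatou component of $f_n$, which must be $\phi_n(v\times D)$ since $\phi_n(v,0)\to p$. The Schwarz lemma, applied to $\phi_n^{-1}$ on $\Delta$, now bounds $|\phi_n'(v,0)|$ away from zero. This is a contradiction. $\square$

**Proof of 4.1 and 4.2.** For a given schema $S$, let $Z$ be the space of all quadruples $(f,\phi,\beta,k)$, where $\phi$ is a marking of $f\in\mathcal P^{S_0}$ with model $\beta\in B(S)$ and return times $k$. The coordinate $k$ is discrete. By 4.3 and 4.4, the space $Z$ is locally a graph over $\beta$. (The extended marking is continuous in $\beta$ by Vitali's theorem.) Thus both projections
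$$\mathcal P^{S_0}\longleftarrow Z\longrightarrow B(S)$$
are local homeomorphisms, and they are related locally by real analytic diffeomorphisms.

For each fixed $k$, the right hand projection is proper by 4.5, and hence is a covering. Since $B(S)$ is a cell, *each component of $Z$ maps homeomorphically onto $B(S)$.*

By 2.4, the image of the left hand projection is the set of hyperbolic maps with schema $S$. This image is open for every $S$, so the schema is constant on $H$. Take $S$ to be this schema. Every point of $H$ has exactly $|G(S)|$ preimages, so the projection is a covering over $H$.

Let $Z'$ be a component of $Z$ lying over $H$. By 2.3, exactly one point of $Z'$ has a post-critically finite model. So the covering $Z'\to H$ has exactly one point lying over the set of post-critically finite maps. *Therefore it has one sheet, and $H$ contains exactly one post-critically finite map.* This proves 4.2. It also shows that there are exactly $|G(S)|$ continuous families of markings, each giving a real analytic diffeomorphism $H\cong Z'\cong B(S)$.

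It remains to compare these families. On $H_0^S$, let $\phi^0$ be the family which is the identity at $f_0$, and let $\Phi_0$ be its diffeomorphism. Use $\Phi_0$ to transfer the action of $G(S)$ from $H_0^S$ to $B(S)$. The effective quotient is $\bar G(S)$, since $H_0^S$ is open in $\mathcal P^S$. Given a family $\phi_f$ on $H$ with diffeomorphism $\Phi$, put $p=\Phi_0^{-1}(\Phi(f))$. For each $\gamma\in G(S)$, the composition
$$\phi_f\circ(\phi^0_p)^{-1}\circ\gamma^{-1}\circ\phi^0_{\gamma p\gamma^{-1}}$$
is a marking of $f$, continuous in $f$, with model $\gamma\cdot\Phi(f)$. When $f$ is post-critically finite, it equals $\phi_f\circ\gamma^{-1}$. So these $|G(S)|$ families are distinct, and there are no others. $\square$

## §5. Holomorphy of the Canonical Maps.

Let $H\subset\mathcal P^{S_0}$ and $H'\subset\mathcal P^{S_1}$ be hyperbolic components with the same schema $S$. Choose continuous families of markings $\phi_f$ and $\psi_h$, with return times $k$ and $\ell$, and with diffeomorphisms $\Phi$ and $\Psi$ onto $B(S)$.

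**Theorem 5.1.** *The canonical diffeomorphism $\Theta=\Phi^{-1}\circ\Psi:H'\to H$ is biholomorphic. In particular, every hyperbolic component with schema $S$ is biholomorphic to $H_0^S$, by a map which is canonical up to $\bar G(S)$.*

**Proof.** Fix $h_1\in H'$, and apply 4.3 at $f_1=\Theta(h_1)$, whose model is $\beta_1=\Psi(h_1)$. For $h$ near $h_1$, the map
$$b_h=\psi_{h_1}^{-1}\circ h^\ell\circ\psi_{h_1}\in X$$
is close to $\beta_1$. It depends holomorphically on $h$, because the chart $\psi_{h_1}$ is held fixed.

Since $h$ and $f=\Theta(h)$ have the same model, the map
$$\phi=\phi_f\circ\psi_h^{-1}\circ\psi_{h_1}$$
satisfies $f^k\circ\phi=\phi\circ b_h$ on $\bar U$. As $h\to h_1$, the pair $(f,\phi)$ tends to $(f_1,\phi_{f_1})$. The uniqueness in 4.3 therefore gives
$$\Theta(h)=\Sigma(b_h),$$
which is holomorphic in $h$. Exchanging $H$ and $H'$ shows that the inverse is holomorphic as well. $\square$
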